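\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm,enumerate}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{theorem}{{\bf Theorem}}[section]
\newtheorem{corollary}[theorem]{{\bf Corollary}}
\newtheorem{definition}[theorem]{{\bf Definition}}
\newtheorem{example}[theorem]{{\bf Example}}
\newtheorem{lemma}[theorem]{{\bf Lemma}}
\newtheorem{notation}[theorem]{{\bf Notation}}
\newtheorem{remark}[theorem]{{\bf Remark}}

\newcommand{\FF}{\ensuremath{\mathbb{F}}}
\newcommand{\ZZ}{\ensuremath{\mathbb{Z}}}

\begin{document}

\title{A short proof that tight triangulations of closed 3-manifolds are stacked}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\vspace{-10mm}

\begin{abstract}
A closed, triangulated 3-manifold is tight with respect to a field $\FF$ exactly when it is $\FF$-orientable,
neighbourly and stacked. Bagchi, Datta and Spreer proved this first in odd characteristic, and later, after a
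classification of the possible vertex links, in characteristic two. In this paper, we give a short and
self-contained proof which is the same for every field. Its main step compares three induced cycles in a vertex
link and finds a vertex of degree four in a path. The proof also shows that stackedness alone is equivalent to the
injectivity of the first homology of all induced subcomplexes.
\end{abstract}

\noindent {\small {\em MSC 2010\,:} 57Q15, 57R05.}

\section{Introduction}

Throughout, simplicial complexes are finite, and chains and homology groups have coefficients in a field $\FF$. We
write $V(X)$ for the vertex set of a complex $X$, $|X|$ for its geometric carrier and $f_i(X)$ for its number of
$i$-faces. The faces of $X$ contained in a set $A$ form the {\em induced subcomplex} $X[A]$. We call $X$ {\em
neighbourly} if every pair of its vertices is an edge, and a {\em triangulated manifold} if $|X|$ is a topological
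manifold. A closed, triangulated 3-manifold $M$ is {\em $\FF$-orientable} if $H_3(M;\FF)\neq 0$. For connected $M$
this is ordinary orientability when ${\rm char}(\FF)\neq 2$, and is automatic when ${\rm char}(\FF)=2$.

Tight complexes were defined by K\"uhnel \cite{Ku}. It will be convenient to take his condition one degree at a
time.

\begin{definition} \label{def:tight}
{\rm A complex $X$ is {\em $\FF$-tight in degree $i$} if the natural map $H_i(X[A];\FF)\to H_i(X;\FF)$ is
injective for all $A\subseteq V(X)$; that is, if an $i$-cycle of $X[A]$ which bounds in $X$ always bounds in
$X[A]$. It is {\em $\FF$-tight} if it is connected and $\FF$-tight in every degree.}
\end{definition}

The next definition is due to Murai and Nevo \cite{MN}; we need it only in dimension three.

\begin{definition} \label{def:stacked}
{\rm A closed, triangulated $3$-manifold $M$ is {\em stacked} if $M=\partial\Delta$ for a triangulated
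$4$-manifold $\Delta$ having the same vertices, edges and triangles as $M$.}
\end{definition}

Our subject is the following characterization.

\begin{theorem}[Bagchi-Datta-Spreer] \label{theorem:main}
Let $\FF$ be any field. A closed, triangulated $3$-manifold is $\FF$-tight if and only if it is $\FF$-orientable,
neighbourly and stacked.
\end{theorem}

The case ${\rm char}(\FF)\neq 2$ is the main theorem of \cite{BDS1} (Theorem 4.8 there), and the remaining case
was settled in \cite{BDS2}. The theorem implies the three-dimensional case of the conjecture of K\"uhnel and Lutz
\cite{KL} that tight triangulations minimize all face numbers (see \cite{BDS2}). It is also an ingredient in the
work of Iriye and Kishimoto \cite{IK} on Golod complexes.

The only earlier proof known to us runs as follows. A comparison of Betti numbers shows that an induced cycle in
the link of a vertex spans, together with that vertex, a neighbourly closed surface. Counting the faces of this
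surface gives congruences for the length of the cycle. In odd characteristic, these and the existence of vertices
of degree at most five in planar graphs force the links to be stacked spheres. In characteristic two, one
classifies the 2-spheres with no induced cycle of length $1$ modulo $3$ as connected sums of tetrahedral and
icosahedral spheres \cite{BDS1}, and then excludes the icosahedron by exhibiting a subdivided $K_{3,3}$ in another
link \cite{BDS2}. In both cases, the passage from stacked links to a stacked manifold, as well as the ``if'' part,
is quoted from \cite[Theorem 2.24]{BDStacked}.

The proof given here uses no face counts, no classification and no distinction between characteristics, and it
quotes no result on tight or stacked complexes. Section 2 contains the easy implications. The heart of the matter
is Section 3, where one lemma on induced cycles, applied around an arbitrary edge, shows that a vertex link cannot
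contain the graph of a flag 2-sphere as an induced subgraph (Theorem \ref{theorem:noflag}). In Section 4, we write
down the 4-manifold $\Delta$ and deduce Theorem \ref{theorem:main}. On the way we obtain a slightly sharper
statement, which we have not seen in the literature: without any assumption of neighbourliness or orientability,
stackedness is equivalent to tightness in degree one (Theorem \ref{theorem:degree1}). For 3-spheres this amounts
to a criterion of Kalai \cite[Theorem 8.5]{Ka}. Section 5 gives two illustrative examples.

\begin{remark} \label{remark:credit}
{\rm Several ideas below are borrowed. Lemma \ref{lemma:path} is in substance \cite[Theorem 3.5]{BDS1}, where the
links of two vertices are already played against each other; we prove it directly on chains. Parts (a) and (c) of
Corollary \ref{coro:local} appear, for tight complexes, in \cite{BDS1, BDS2}. The induced cycle surrounding an
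edge occurs in the proof of \cite[Lemma 5.3]{BDS1}, and the plan of reaching a contradiction in a second link
comes from \cite{BDS2}. Cutting a sphere along empty triangles is standard, and is used in \cite{BDS1}. Recovering
$\Delta$ from a skeleton of $M$ is the canonical construction of \cite{BDStacked, MN}; see also \cite[Section
4]{IK}. What is new is the argument for Theorem \ref{theorem:noflag}, and the resulting direct route to Theorem
\ref{theorem:main}.}
\end{remark}

\section{Preliminaries on tightness and stackedness}

\begin{notation} \label{notation:link}
{\rm The link of a vertex $x$ in a complex $X$ is denoted by $X_x$, and the graph (1-skeleton) of $X_x$ by $G_x$.
Thus $uv$ is an edge of $G_x$ precisely when $xuv$ is a triangle of $X$. A cycle or path in a graph is {\em
induced} if it has no chord; in particular, every 3-cycle of $G_x$ is induced in $G_x$. The cone with apex $x$
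over a chain $c$ is $x\ast c$, so that $\partial(x\ast c)=c-x\ast\partial c$ in positive degrees. The boundary
complex of a tetrahedron is $S^2_4$.}
\end{notation}

Recall that, in a closed, triangulated 3-manifold, the vertex links are 2-spheres and each triangle lies in two
tetrahedra. We shall also use two standard facts from topology.
\begin{enumerate}[(T1)]
\item For a complex $K$ and a partition $V(K)=A\sqcup B$, the space $|K[A]|$ is a deformation retract of
$|K|\setminus|K[B]|$ \cite[Lemma 70.1]{Mu}.
\item The boundary of a metrizable manifold has a collar \cite{Br}. Hence the inclusion of the interior is a
homotopy equivalence.
\end{enumerate}

Our first lemma disposes of all degrees other than one. Its first part is contained in \cite[Lemmas 2.2 and
2.5]{BDS1}.

\begin{lemma} \label{lemma:easy}
Let $M$ be a closed, triangulated $3$-manifold.
\begin{enumerate}[{\rm (a)}]
\item If $M$ is $\FF$-tight, then it is neighbourly and $\FF$-orientable.
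\item If $M$ is neighbourly and $\FF$-orientable, then it is $\FF$-tight in every degree $i\neq 1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Tightness in degree zero makes $M[\{x,y\}]$ connected for all vertices $x,y$, so $M$ is neighbourly. Let $z$
be a non-zero 2-cycle of the sphere $M_x$. It bounds $x\ast z$, so it also bounds a chain $c$ of
$M[V(M)\setminus\{x\}]$. Then $x\ast z-c$ is a non-zero 3-cycle.

(b) Non-empty induced subcomplexes of $M$ are connected, and $M$ has no 4-faces. So only degree two needs an
argument. Let $A\subsetneq V(M)$, and let $c$ be a 3-chain whose boundary lies in $M[A]$. If $x\notin A$ and $c$
vanishes on one tetrahedron through $x$, then it vanishes on all of them, since these are connected via triangles
through $x$, none of which occurs in $\partial c$. Also, any two vertices lie in a common tetrahedron. Therefore,
if $c$ vanishes on one tetrahedron outside $M[A]$, then $c$ lies in $M[A]$.

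The case $A=\emptyset$ shows that a non-zero 3-cycle $\omega$ vanishes on no tetrahedron. In general, then, we can
choose $\lambda\in\FF$ so that $c-\lambda\omega$ vanishes on some tetrahedron outside $M[A]$. This chain lies in
$M[A]$ and has the same boundary as $c$.
\end{proof}

\begin{lemma} \label{lemma:stacked}
A stacked, closed, triangulated $3$-manifold $M$ is $\FF$-tight in degree one.
\end{lemma}

\begin{proof}
Take $\Delta$ as in Definition \ref{def:stacked} and put $V=V(M)$. For $A\subseteq V$, let
$U_A=|\Delta|\setminus|\Delta[V\setminus A]|$. Let $\Gamma_A$ be the subcomplex of the barycentric subdivision of
$\Delta$ induced on the barycentres of those faces which meet $A$ and are not in $M$. Such faces have dimension 3
or 4, so $\Gamma_A$ is a graph. The inclusions
\begin{align*}
|\Delta[A]| \;\hookrightarrow\; U_A \;\hookleftarrow\; U_A\setminus|M| \;\hookleftarrow\; |\Gamma_A|
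\end{align*}
are homotopy equivalences: the first by (T1), the second by (T2), and the third by (T1) in the barycentric
subdivision. They commute with the inclusions of these four spaces into the corresponding spaces for $V$. Since
$M$ and $\Delta$ have the same 2-skeleton, this identifies $H_1(M[A];\FF)\to H_1(M;\FF)$ with
$H_1(\Gamma_A;\FF)\to H_1(\Gamma_V;\FF)$. The latter map is injective, because $\Gamma_A$ is a subgraph of the
graph $\Gamma_V$.
\end{proof}

\section{Induced cycles in vertex links}

In this section, $X$ is any complex which is $\FF$-tight in degree one, and $x$ is a vertex of $X$.

\begin{lemma} \label{lemma:path}
Let $C$ be an induced cycle in $G_x$, let $y$ be a vertex of $C$, and let $u,v$ be the neighbours of $y$ on $C$.
Put $W=V(C)\setminus\{y\}$. Then $G_y[W]$ is a path from $u$ to $v$ with vertex set $W$.
\end{lemma}

\begin{proof}
We first show the following, for any cycle $C$ of $G_x$ through $u,y,v$ in this order, induced or not.
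\begin{align} \label{eq:exchange}
\mbox{$G_y[W]$ contains a path from $u$ to $v$.} \tag{$\ast$}
\end{align}
Once oriented, $C$ bounds $x\ast C$ in $X$, and hence bounds a chain $c$ of $X[V(C)]$. Write $c=y\ast c'+c''$,
where $c'$ is a 1-chain of $G_y[W]$ and $c''$ does not involve $y$. Comparing the edges through $y$ on the two
sides of $\partial c=C$, we get $\partial c'=\pm(u-v)$. So $u$ and $v$ lie in the same component of $G_y[W]$,
which proves \eqref{eq:exchange}.

Now let $C$ be induced, and let $R$ be a shortest path from $u$ to $v$ in $G_y[W]$. As $xyu$ and $xyv$ are
triangles of $X$, the vertex $x$ closes $R$ to a cycle of $G_y$. Applying \eqref{eq:exchange} to this cycle, with
$x$ and $y$ interchanged, gives a path from $u$ to $v$ in $G_x[V(R)]$. But $G_x[W]$ is itself a path with ends $u$
and $v$, and $V(R)\subseteq W$. Hence $V(R)=W$. A shortest path has no chord, so $G_y[W]=R$.
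\end{proof}

\begin{corollary} \label{coro:local}
\begin{enumerate}[{\rm (a)}]
\item The vertices of any $3$-cycle in $G_x$ form a triangle of $X$.
\item If $y,v,a$ is an induced path in $G_x$, then $va$ is not an edge of $G_y$.
\item $G_x$ has no induced $4$-cycle.
\end{enumerate}
\end{corollary}

\begin{proof}
Part (a) is Lemma \ref{lemma:path} for a 3-cycle. If (b) failed, then $x,y,a$ would be a 3-cycle in $G_v$; so
$xya\in X$ by (a), and $ya$ would be a chord of the path. Finally, if $y,v,a,u$ were an induced 4-cycle in $G_x$,
then Lemma \ref{lemma:path} would give the path $v,a,u$ in $G_y$, contrary to (b).
\end{proof}

An {\em empty triangle} of a triangulated 2-sphere is a 3-cycle in its graph which is not the boundary of a face.
The spheres other than $S^2_4$ without empty triangles are the {\em flag} 2-spheres. The next result excludes all
of them at once.

\begin{theorem} \label{theorem:noflag}
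Let $S\neq S^2_4$ be a triangulated $2$-sphere whose graph is an induced subgraph of $G_x$. Then $S$ has an empty
triangle.
\end{theorem}

\begin{proof}
Suppose that it has none. Take any edge $uv$ of $S$, and let $uvy$ and $uva$ be the triangles of $S$ containing
it. The absence of empty triangles has three consequences. The links $S_u$ and $S_v$ are induced cycles of $G_x$.
The only common neighbours of $u$ and $v$ in $S$ are $y$ and $a$. Lastly, $y$ and $a$ are not adjacent in $G_x$,
since otherwise $S$ would contain, and hence equal, the $S^2_4$ on $\{u,v,y,a\}$.

Deleting $v$ from $S_u$ and $u$ from $S_v$ leaves two induced paths $P$ and $Q$ from $y$ to $a$ (see Figure
\ref{fig:edge}). An interior vertex $p$ of $P$ is adjacent to $u$ but not to $v$, while an interior vertex $q$ of
$Q$ is adjacent to $v$ but not to $u$. So $p\neq q$. Moreover, $pq$ is not an edge of $G_x$, as $u,p,q,v$ would
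then be an induced 4-cycle, contrary to Corollary \ref{coro:local} (c). Thus $C=P\cup Q$ is a third induced cycle
of $G_x$.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.9]
\coordinate (y) at (0,1.5); \coordinate (a) at (0,-1.5);
\coordinate (u) at (-0.9,0); \coordinate (v) at (0.9,0);
\coordinate (p1) at (-1.9,1.1); \coordinate (p2) at (-2.6,0); \coordinate (p3) at (-1.9,-1.1);
\coordinate (q1) at (2.2,0.8); \coordinate (q2) at (2.2,-0.8);
\draw (u)--(v) (u)--(y)--(v)--(a)--(u) (u)--(p1) (u)--(p2) (u)--(p3) (v)--(q1) (v)--(q2);
\draw[very thick] (y)--(p1)--(p2)--(p3)--(a)--(q2)--(q1)--cycle;
\foreach \w in {y,a,u,v,p1,p2,p3,q1,q2} \fill (\w) circle (2pt);
\node[above] at (y) {$y$}; \node[below] at (a) {$a$};
\node at (-0.45,0.2) {$u$}; \node at (0.45,0.2) {$v$};
\node at (-3.05,0) {$P$}; \node at (2.65,0) {$Q$};
\end{tikzpicture}
\caption{The cycles $S_u$, $S_v$ and $C=P\cup Q$ in $G_x$} \label{fig:edge}
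\end{figure}

We apply Lemma \ref{lemma:path}, at the vertex $y$, to each of the three cycles. The graph
$G_y[V(S_u)\setminus\{y\}]$ is a path through $a$, and $a$ is not an end of it because $a$ is not a neighbour of
$y$ on $S_u$. So $a$ has two neighbours on this path, and by Corollary \ref{coro:local} (b) neither of them is
$v$. That is, $a$ is adjacent in $G_y$ to two interior vertices of $P$. By symmetry, it is adjacent in $G_y$ to
two interior vertices of $Q$. Hence $a$ has degree at least four in $G_y[V(C)\setminus\{y\}]$. This is absurd,
since that graph is a path.
\end{proof}

\section{Arbitrary characteristic}

For a triangulated 2-sphere $S$, let $K(S)$ be its {\em clique complex}, whose faces are the sets of pairwise
adjacent vertices of $S$.

\begin{lemma} \label{lemma:ball}
Let $X$ be $\FF$-tight in degree one, and let $S$ be an $m$-vertex triangulated $2$-sphere whose graph is an
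induced subgraph of some $G_x$. Then $K(S)$ is a $3$-ball with boundary $S$. It has $m-3$ tetrahedra and $m-4$
interior triangles.
\end{lemma}

\begin{proof}
We use induction on $m$. If $S=S^2_4$, then $K(S)$ is a tetrahedron. Otherwise, by Theorem \ref{theorem:noflag},
$S$ has an empty triangle, say with vertex set $\alpha$. It cuts $S$ into two discs, each having an interior
vertex. Adding the face $\alpha$ to these discs gives 2-spheres $S_1$ and $S_2$ with fewer than $m$ vertices. No
edge joins an interior vertex of one disc to an interior vertex of the other. So the graphs of $S_1$ and $S_2$ are
induced subgraphs of $G_x$, and $K(S)=K(S_1)\cup K(S_2)$. By induction, $K(S_1)$ and $K(S_2)$ are 3-balls bounded
by $S_1$ and $S_2$. They meet exactly in the boundary triangle $\alpha$, so their union is a 3-ball bounded by
$S$. The face counts follow from $f_0(S_1)+f_0(S_2)=m+3$.
\end{proof}

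\begin{theorem} \label{theorem:degree1}
For any field $\FF$, a closed, triangulated $3$-manifold $M$ is $\FF$-tight in degree one if and only if it is
stacked.
\end{theorem}

\begin{proof}
The ``if'' part is Lemma \ref{lemma:stacked}. Conversely, let $M$ be $\FF$-tight in degree one, and put
\begin{align*}
\Delta := \{\sigma\subseteq V(M) \, : \, \mbox{every subset of $\sigma$ of size at most 3 is a face of $M$}\}.
\end{align*}
This complex contains $M$ and has the same 2-skeleton. Fix a vertex $x$. By definition, $\sigma\in\Delta_x$ if and
only if $\sigma$ is a clique of $G_x$ whose 3-element subsets are all faces of $M$. The last condition is
automatic, by Corollary \ref{coro:local} (a). Hence $\Delta_x=K(M_x)$, and by Lemma \ref{lemma:ball} this is a
3-ball with boundary $M_x$. As this holds for every $x$, the complex $\Delta$ is a triangulated 4-manifold whose
boundary is the union of the cones $x\ast M_x$, namely $M$.
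\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem:main}]
An $\FF$-tight $M$ is neighbourly and $\FF$-orientable by Lemma \ref{lemma:easy} (a), and stacked by Theorem
\ref{theorem:degree1}. Conversely, if $M$ has these three properties, then it is connected, and it is $\FF$-tight
in all degrees by Lemmas \ref{lemma:easy} (b) and \ref{lemma:stacked}.
\end{proof}

The known relation between the number of vertices and the first Betti number (see \cite{BDStacked, BDS2}) can be
read off from the same construction.

\begin{corollary} \label{coro:count}
If $M$ is an $\FF$-tight, closed, triangulated $3$-manifold with $n$ vertices, then
$(n-4)(n-5)=20\beta_1(M;\FF)$.
\end{corollary}

\begin{proof}
Let $\Delta$ be as above, with $t$ interior tetrahedra. Each $M_x$ has $n-1$ vertices, so Lemma \ref{lemma:ball}
gives $5f_4(\Delta)=n(n-4)$ and $4t=n(n-5)$. The connected graph $\Gamma_V$ in the proof of Lemma
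\ref{lemma:stacked} has $f_4(\Delta)+t$ vertices and $2t$ edges. Therefore
$\beta_1(M;\FF)=\beta_1(\Gamma_V;\FF)=1-f_4(\Delta)+t=(n-4)(n-5)/20$.
\end{proof}

\begin{remark}
{\rm The upper bound theorem of \cite{BDS1} in characteristic two is a consequence. Indeed, Corollary
\ref{coro:count} gives $15444\beta_1=(n-4)(\frac{3861}{5}n-3861)>(n-4)(617n-3861)$. The equality case described
there, in which the links are connected sums of icosahedral spheres, is ruled out by Theorem
\ref{theorem:noflag}.}
\end{remark}

\section{Examples}

The first example shows that the path in Lemma \ref{lemma:path} may visit its vertices in a new order, and that a
single long induced cycle in a link is no obstruction to tightness. This is why three cycles are compared in
Theorem \ref{theorem:noflag}.

\begin{example}
{\rm The 6-vertex real projective plane, with triangles $123$, $134$, $145$, $156$, $126$, $235$, $245$, $246$,
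$346$, $356$, is a neighbourly surface and hence $\ZZ_2$-tight \cite{Ku}. Its graph $G_1$ is the 5-cycle
$2,3,4,5,6$. Deleting the vertex $2$ leaves the path $3,4,5,6$, whereas $G_2[\{3,4,5,6\}]$ is the path
$3,5,4,6$.}
\end{example}

The second example, a well-known one, shows that the proof of Theorem \ref{theorem:degree1} needs Corollary
\ref{coro:local} (a) in addition to the conclusion of Lemma \ref{lemma:ball}.

\begin{example}
{\rm Let $M$ be the join of the 3-cycles on $\{1,2,3\}$ and $\{4,5,6\}$. It is a neighbourly 3-sphere. Every link
$M_x$ is the boundary of a triangular bipyramid, so $K(M_x)$ is a 3-ball bounded by $M_x$. However, $4,5,6$ is a
3-cycle in $G_1$, and $456$ is not a face of $M$. Thus $M$ is not tight in degree one over any field, and it is
not stacked.}
\end{example}

\end{document}
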